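\documentclass[12pt,leqno]{article}

\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}

\usepackage[explicit]{titlesec}
\titleformat{\section}{\large\scshape\raggedright}{\thesection.}{0.5em}{#1}[\titlerule]

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\DeclareMathOperator{\dist}{dist}

\title{On the growth of amenable groups that map regularly to hyperbolic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
This note gives a short direct proof of a theorem of Tessera: a unimodular amenable compactly generated group with a regular map to $\HH^n\times P$, where $P$ has polynomial growth of degree $d$, has polynomial growth of degree at most $d+n-1$. We cut a F\o lner set into small pieces along boxes of the upper half-space, and then count pairs of points lying in the same piece. Neither separation profiles nor isoperimetric profiles are needed.
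\end{abstract}

\section{The result}

A horosphere of the real hyperbolic space $\HH^n$ is a coarsely embedded copy of $\R^{n-1}$. So hyperbolic spaces coarsely contain many amenable groups that are far from hyperbolic. Hume and Sisto \cite[Question 1.6]{HS} asked whether an amenable group that coarsely embeds into a hyperbolic group always has polynomial growth. Tessera \cite{T} showed that it does, as a consequence of a sharp theorem about the wider class of {\it regular maps}.

A map between graphs of bounded degree is regular if it is Lipschitz and its fibres have bounded cardinality \cite{BST}. Composing such maps with quasi-isometries gives the regular maps between spaces quasi-isometric to graphs of bounded degree, such as $\HH^n$ or compactly generated locally compact groups \cite{HMT2,T}. Our purpose is to give a simpler proof of the following statement, which is \cite[Theorem 1.1]{T}.

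\begin{theorem}[Tessera]\label{thm:main}
Fix integers $n\geq 2$ and $d\geq 0$. Let $G$ and $P$ be compactly generated locally compact groups, with $G$ amenable and unimodular, and $P$ of polynomial growth of degree $d$. If there is a regular map $G\to\HH^n\times P$, then the growth of $G$ is polynomial, of degree at most $d+n-1$.
\end{theorem}

The product of a horosphere with $\R^d$ shows that the degree cannot be lowered. Every hyperbolic group embeds quasi-isometrically into some $\HH^n$ \cite{BS}, so the theorem answers the question above. It has also been applied by Frances to isometry groups of compact Lorentz manifolds \cite{Fr}.

Polynomial growth was first obtained for finitely generated solvable groups, by Hume and Sisto \cite{HS} for coarse embeddings into hyperbolic groups and by Le Coz and Gournay \cite{CG} for regular maps to $\HH^n$. The only earlier proof of Theorem \ref{thm:main} that we know is the one in \cite{T}. It starts from the computation of the separation profile of $\HH^n\times P$ by Hume, Mackay and Tessera \cite{HMT2}, and transfers this bound to $G$ by monotonicity under regular maps \cite{BST,HMT}. A variant of a lemma of \cite{CG}, summed over all scales, turns it into an isoperimetric estimate for a graph quasi-isometric to $G$. That estimate is carried back to $G$, where the inequality of Coulhon and Saloff-Coste \cite{CS} bounds the growth.

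We replace this chain by one elementary cut (Lemma \ref{lem:cut}), made directly in $G$. In the upper half-space model, a generator moves a point by a Euclidean distance at most proportional to its height. Consider the product of a Euclidean cube of size $\rho$ with a ball of radius $r$ in $P$, and dilate it by a random factor. A point below height $\rho/r$ is within one step of the boundary with probability $O(1/r)$, while the points above that height have total measure $O(r^{d+n-1})$. Adjusting $\rho$, we can therefore cut off from any bounded set a piece of measure at most about $r^{d+n-1}$, at relative cost $O(1/r)$. We exhaust a F\o lner set in this way and conclude by counting. The argument covers all $n\geq 2$ at once, whereas the last step of \cite{T} is written for $n\geq 3$.

Several of the ideas are borrowed. Choosing a smallest ball of prescribed mass and cutting along a random concentric sphere is the method of Har-Peled's proof of the planar separator theorem \cite{HP}, which builds on \cite{MTTV,SW} among others. Decomposing a graph by repeated cuts goes back at least to Lipton and Tarjan \cite{LT}. The final count is the averaging argument of \cite{CS}, which we give in full. What we add is the observation that boxes with two radii, only one of which is adapted to the set being cut, handle the product $\HH^n\times P$ in one step and with the sharp exponent.

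\section{... and a short proof}\label{sec:proof}

Let $S$ be a compact symmetric generating neighbourhood of the identity in $G$. Write $|\cdot|$ for the Haar measure, which is invariant under translations on both sides and under inversion, and put $V_G(R)=|S^R|$. Both $G$ and $P$ carry left-invariant word metrics. We quote two standard facts, which serve to interpret the words ``amenable'' and ``degree''.
\begin{itemize}
\item {\it F\o lner's criterion} \cite[Theorem G.5.1]{BHV}. For each $\varepsilon>0$ there is a compact set $F\subset G$ with $|F|>0$ and $|F\setminus Fs^{-1}|\leq\varepsilon|F|$ for all $s\in S$. (The criterion is usually stated for Borel sets and left translations. Use inner regularity and take inverses.)
\item If a compactly generated locally compact group has volume growth bounded by a polynomial, then its balls of radius $R\geq1$ have measure comparable to $R^D$ for some integer $D$, its {\it degree} \cite[Theorem 1.1]{Br}.
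\end{itemize}

Let $\phi:G\to\HH^n\times P$ be regular. We use only the following two properties. They hold for quasi-isometries and for regular maps of graphs, and they survive composition and bounded perturbation.
\begin{itemize}
\item[(R1)] For each $t$, the images of sets of diameter at most $t$ have uniformly bounded diameter.
\item[(R2)] For each $t$ there is $m$ such that the preimage of any set of diameter at most $t$ is a union of at most $m$ sets of diameter at most $m$.
\end{itemize}
We may assume that $\phi$ is Borel and takes finitely many values on each bounded set. Indeed, cover $G$ by a sequence of translates $x_iU$ of the interior $U$ of $S$, and replace $\phi(x)$ by $\phi(x_i)$, where $i$ is the least index with $x\in x_iU$.

The theorem will follow from the next proposition, in which
\[
v(r)=\begin{cases} r^{d+n-1}&\text{if } n\geq 3,\\ r^{d+1}\log r&\text{if } n=2.\end{cases}
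\]

\begin{proposition}\label{prop:partition}
There is a constant $K$ with the following property. For every $r\geq K$, every bounded Borel set $F\subset G$ has a finite Borel partition into pieces of measure at most $Kv(r)$ such that, for each $s\in S$,
\[
\big|\{x\in F : x \text{ and } xs \text{ lie in two different pieces}\}\big|\leq \frac{K|F|}{r}.
\]
\end{proposition}

View $\HH^n$ as the half-space $\{y\in\R^n : y_n>0\}$ with length element $|dy|/y_n$, and let $\|\cdot\|$ be the sup norm of $\R^n$. Write $\phi=(u,\pi)$, and let $h(x)$ be the last coordinate of $u(x)$. Fix $r\geq 2$. Given $z\in\R^n$, $p\in P$ and $\rho>0$, set
\[
\delta(x)=\max\left\{\frac{\|u(x)-z\|}{\rho},\ \frac{\dist(\pi(x),p)}{r}\right\}\qquad (x\in G).
\]
We call $B=\{\delta\leq 1\}\subset G$ a {\it box of width $\rho$}, and we write $\lambda B=\{\delta\leq\lambda\}$. The first lemma collects all the geometry that we need.

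\begin{lemma}\label{lem:boxes}
There is a constant $C\geq 3$, independent of $r,z,p,\rho$, such that:
\begin{itemize}
\item[(a)] $2B$ is covered by at most $C$ boxes of width $\rho$;
\item[(b)] $|\{x\in 2B : h(x)\geq t\rho\}|\leq C\,t^{1-n}r^d$ for $0<t\leq 1$;
\item[(c)] $\delta(xs)\leq\delta(x)+C\big(h(x)/\rho+1/r\big)$ for $x\in G$ and $s\in S$.
\end{itemize}
\end{lemma}

\begin{proof}
For $2\leq a\leq b$, a ball of radius $b$ in $P$ is covered by $O((b/a)^d)$ balls of radius $a$: take a maximal set of points at mutual distances greater than $a$, and compare volumes. A Euclidean cube is covered by $2^n$ cubes of half its side, so (a) follows.

For (b), consider the cube $\{\|y-z\|\leq 2\rho\}$. Its part above height $\rho$ has hyperbolic diameter at most $4\sqrt n$. For $k\geq1$, its part between heights $2^{-k}\rho$ and $2^{1-k}\rho$ is covered by $2^{(k+2)(n-1)}$ cubes of side $2^{-k}\rho$ lying between these heights, each of hyperbolic diameter at most $\sqrt n$. To cover everything above height $t\rho$ we only need those $k$ with $2^k<2/t$, hence $O(t^{1-n})$ sets in all. A ball of radius $2r$ in $P$ is covered by $O(r^d)$ balls of radius $2$. Thus the set in (b) is covered by the preimages of $O(t^{1-n}r^d)$ Borel sets of bounded diameter. Each of these preimages has bounded measure by (R2).

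Finally, (R1) bounds the distance from $\phi(x)$ to $\phi(xs)$ by a constant $L$. The hyperbolic ball of radius $L$ about $y$ lies within Euclidean distance $e^Ly_n$ of $y$. This gives (c).
\end{proof}

From now on $r\geq C$. Put $v=v(r)$, and note that
\begin{equation}\label{eq:v}
Cr^d\leq v\qquad\text{and}\qquad r^d\int_{1/r}^1t^{1-n}\,dt\leq\frac vr.
\end{equation}
The main step is to cut off a single piece.

\begin{lemma}\label{lem:cut}
Let $F\subset G$ be a non-empty bounded Borel set. There are a non-empty union $A$ of fibres of $\phi|_F$ and a Borel set $E\subset A$ such that
\[
|A|\leq Cv,\qquad |E|\leq\frac{3C^3|A|}{r},\qquad (A\setminus E)S\cap F\subset A.
\]
\end{lemma}

\begin{proof}
Let $M(\rho)$ be the largest value of $|F\cap B|$ over boxes $B$ of width $\rho$ that meet $F$. It is attained because $\phi(F)$ is finite. By (a) we have $M(2\rho)\leq CM(\rho)$. If $\rho\leq\min_Fh$, then (b) with $t=1$ gives $M(\rho)\leq Cr^d\leq v$.

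Start with $\rho=r\max_Fh$, and halve $\rho$ as long as $M(\rho)>v$. When we stop, the number $M=M(\rho)$ is at most $v$, and
\begin{equation}\label{eq:stop}
\text{either}\quad h\leq\rho/r\ \text{ on }F,\qquad\text{or}\quad v<M(2\rho)\leq CM.
\end{equation}
Choose a box $B=\{\delta\leq1\}$ of width $\rho$ that meets $F$ and has $|F\cap B|=M$. Put $F'=F\cap 2B$, so that $|F'|\leq CM$ by (a). We claim that
\begin{equation}\label{eq:height}
\int_{F'}\min\{1,h/\rho\}\leq\frac{2C^2M}{r}.
\end{equation}
This is clear in the first case of \eqref{eq:stop}. In the second case, (b) and \eqref{eq:v} show that the left side equals
\[
\int_0^1\big|\{x\in F' : h(x)\geq t\rho\}\big|\,dt\leq\frac{|F'|}{r}+Cr^d\int_{1/r}^1t^{1-n}\,dt\leq\frac{CM+Cv}{r}\leq\frac{2C^2M}{r}.
\]

For $\lambda\in[1,2]$, define
\[
E_\lambda=\big\{x\in F' : \delta(x)\leq\lambda<\delta(x)+C\big(h(x)/\rho+1/r\big)\big\}.
\]
A point $x\in F'$ belongs to $E_\lambda$ for a set of parameters $\lambda\in[1,2]$ of length at most $C\big(\min\{1,h(x)/\rho\}+1/r\big)$. So \eqref{eq:height} yields
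\[
\int_1^2|E_\lambda|\,d\lambda\leq C\left(\frac{2C^2M}{r}+\frac{CM}{r}\right)\leq\frac{3C^3M}{r}.
\]
Pick $\lambda$ with $|E_\lambda|\leq 3C^3M/r$, and take $A=F\cap\lambda B$ and $E=E_\lambda$. Then $M\leq|A|\leq CM\leq Cv$, which gives both inequalities. By (c), we have $(A\setminus E)S\subset\lambda B$, which gives the inclusion.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:partition}]
Apply Lemma \ref{lem:cut} to $F$ to get $E_1\subset A_1$, then to $F\setminus A_1$ to get $E_2\subset A_2$, and so on. Each step removes at least one of the finitely many fibres of $\phi|_F$, so we end with a finite partition of $F$ into pieces $A_i$ of measure at most $Cv$. The set $E=\bigcup_iE_i$ has measure at most $3C^3|F|/r$.

Suppose that $x\in A_i$ and $xs\in A_j$. If $i<j$, then $x\in E_i$. If $j<i$, then $xs\in E_j$, because $S$ is symmetric. The set to be estimated therefore lies in $E\cup Es^{-1}$, and $K=6C^3$ works.
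\end{proof}

It remains to count.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Given an integer $R\geq1$, put $r=2(K+1)R$. Take a F\o lner set $F$ for $\varepsilon=1/r$, and partition it into pieces $A_i$ by Proposition \ref{prop:partition}. For $g\in G$, let $Z_g$ be the set of $x\in F$ such that $xg$ is not in the piece containing $x$. For $s\in S$ we have
\[
|Z_s|\leq\frac{(K+1)|F|}{r}=\frac{|F|}{2R}\qquad\text{and}\qquad Z_{gs}\subset Z_g\cup Z_sg^{-1}.
\]
By right invariance and induction, $|Z_g|\leq|F|/2$ for every $g\in S^R$. Integrating over $g$, and using Fubini's theorem and left invariance, we obtain
\[
\frac{|F|}{2}\,V_G(R)\leq\int_{S^R}|F\setminus Z_g|\,dg\leq\sum_i\int_{A_i}|x^{-1}A_i|\,dx=\sum_i|A_i|^2\leq Kv(r)\,|F|.
\]
Hence
\[
V_G(R)\leq 2K\,v\big(2(K+1)R\big)\qquad\text{for all }R\geq1.
\]
The right side is $O(R^{d+n-1})$ if $n\geq3$, and $O(R^{d+1}\log R)$ if $n=2$. In both cases $G$ has polynomial growth, so $V_G(R)$ is comparable to $R^D$, where $D$ is its degree. In both cases the bound forces $D\leq d+n-1$.
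\end{proof}

\end{document}
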